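\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Hyperplanes in sumsets by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders proved that $A+A$ contains a hyperplane whenever $A \subset \F_2^n$ has density greater than $1/2-2^{-9}n^{-1/2}$. We give a half-page proof by linear algebra, which also finds the exact density threshold, and a one-paragraph proof of his bound for smaller densities. A separate argument shows that density greater than $1/2-\epsilon$ gives a subspace of co-dimension $O(1+\epsilon^2n)$, answering a question of his.
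\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{Bou} discovered that the sumset of a dense set of integers contains long arithmetic progressions. In Green's model of this problem \cite{Gre} the integers are replaced by $G:=\F_2^n$ and progressions by linear subspaces. Throughout, $n\geq 1$ and $A$ is a subset of $G$ with density $\alpha:=|A|/|G|$, and we look for a large subspace of $A+A$.

When $\alpha>1/2$ the set $A$ meets all its translates, so $A+A=G$. At density $1/2$ the most one can ask for is a hyperplane, meaning a linear subspace of co-dimension $1$, since $A$ might itself be one. Sanders showed that a hyperplane is still guaranteed a little below this density.

\begin{theorem}[{\cite[Theorem 1.2]{San}}]\label{thm.sanders}
If $\alpha>1/2-1/(2^9\sqrt{n})$ then there is a hyperplane inside $A+A$.
\end{theorem}

His proof, the only one we know of in the literature, applies Pl\"unnecke's inequality repeatedly to build a nested sequence of sets, and stops at a scale where their growth contradicts concentration of measure on the cube. This yields a coset of a hyperplane, and a further argument passes from cosets to subspaces.

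Our main purpose is to replace all of these steps by one fact: a homogeneous linear system with more unknowns than equations has a non-zero solution. Doing so gives a stronger statement. For an integer $m \geq 0$ let
\begin{equation*}
\beta_m:=\frac{1}{4^m}\sum_{j<m}\binom{2m}{j}=\frac12-\frac{1}{2\cdot 4^{m}}\binom{2m}{m},
\end{equation*}
the probability that a sum of $2m$ independent uniform signs is negative.

\begin{theorem}\label{thm.main}
If $\alpha>\beta_{\lfloor n/2\rfloor}$, and in particular if $\alpha>1/2-1/\sqrt{8n}$, then there is a hyperplane inside $A+A$.
\end{theorem}

The dimension count is the one behind Cvetkovi\'c's inertia bound for independent sets \cite{Cve}. The closest earlier use of it is the proof by Huang, Klurman and Pohoata \cite{HKP} of Kleitman's diameter theorem \cite{Kle}; we describe the connection in \S\ref{sec.remarks}. The device of taking a basis from the complement of $A+A$ and examining the vectors of even weight appears in the work of Alon and Zamir \cite{AZ} on counting sumsets. So does a variant of the niveau set, which shows that our threshold is exact.

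\begin{proposition}\label{prop.sharp}
For each $n \geq 2$ there is a set $A \subset G$ of density $\beta_{\lfloor n/2\rfloor}$ whose sumset contains no hyperplane.
\end{proposition}

Sanders's second main result covers all smaller densities.

\begin{theorem}[{\cite[Theorem 4.1]{San}}]\label{thm.all}
If $0<\alpha<1/2$ then there is a subspace inside $A+A$ of co-dimension at most $\lceil n/\log_2\frac{2-2\alpha}{1-2\alpha}\rceil$.
\end{theorem}

The logarithm is at least $\log_2(1+1/(2\epsilon))$ when $\alpha>1/2-\epsilon$, and it is always at least $1+\alpha$. Up to rounding, this gives the co-dimension $O(n/\log\epsilon^{-1})$ and the dimension $\Omega(\alpha n)$ of \cite[Theorems 1.4 and 1.5]{San}. The original proof is an iteration, with a new coset decomposition and Fourier expansion at each step. Proofs by almost-periodicity \cite{CLS,BRTW} give slightly weaker bounds. We shall choose all the characters at once, at random.

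Finally, Sanders asked \cite[Question 5.1]{San} whether density greater than $1/2-C/\sqrt{n}$ forces co-dimension $O_C(1)$, and proposed $O(C^2)$ as a target. With more work the random choice of characters reaches it.

\begin{theorem}\label{thm.question}
If $\epsilon \in (0,1/2]$ and $\alpha>1/2-\epsilon$ then there is a subspace inside $A+A$ of co-dimension at most $2+(120\epsilon)^2n$.
\end{theorem}

We write $\wh{G}$ for the group of characters $\gamma:G \to \{-1,1\}$, regarded as a vector space over $\F_2$, and put $\wh{f}(\gamma):=\E_{x \in G}f(x)\gamma(x)$ for $f:G \to \R$. Let
\begin{equation*}
S:=G\setminus (A+A).
\end{equation*}
If $s \in S$ then $x$ and $x+s$ never both lie in $A$. Hence, by orthogonality of characters, every $f:G\to\R$ that vanishes outside $A$ satisfies
\begin{equation}\label{eqn.key}
\sum_{\gamma \in \wh{G}}\wh{f}(\gamma)^2\gamma(s)=\E_{x \in G}f(x)f(x+s)=0 \quad\textrm{for all } s \in S.
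\end{equation}

The next four sections prove Theorem \ref{thm.main}, Proposition \ref{prop.sharp}, Theorem \ref{thm.all} and Theorem \ref{thm.question} in turn. They are independent of one another, and only the last quotes an outside result. In particular \S\ref{sec.main}, together with (\ref{eqn.key}), is a complete proof of Theorem \ref{thm.sanders}.

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

\begin{lemma}\label{lem.even}
If $s_1,\dots,s_{2m} \in S$ are linearly independent and $\alpha>\beta_m$, then their sum $s$ is not in $S$.
\end{lemma}
\begin{proof}
Put $\lambda(\gamma):=\gamma(s_1)+\dots+\gamma(s_{2m})$. By linear independence, $(\gamma(s_i))_i$ takes every sign pattern equally often, so $\lambda(\gamma)<0$ for exactly $\beta_m|G|<|A|$ characters. The real functions vanishing outside $A$ form a space of dimension $|A|$, so there is a non-zero such function $f$ with $\wh{f}(\gamma)=0$ whenever $\lambda(\gamma)<0$. Summing (\ref{eqn.key}) over $s_1,\dots,s_{2m}$ gives
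\begin{equation*}
\sum_{\gamma}\wh{f}(\gamma)^2\lambda(\gamma)=0.
\end{equation*}
No term is negative, so $\lambda(\gamma)=0$ whenever $\wh{f}(\gamma)\neq 0$. For such $\gamma$ exactly $m$ of the signs $\gamma(s_i)$ are negative, and so $\gamma(s)=(-1)^m$. Therefore
\begin{equation*}
\sum_{\gamma}\wh{f}(\gamma)^2\gamma(s)=(-1)^m\sum_{\gamma}\wh{f}(\gamma)^2\neq 0,
\end{equation*}
and $s \notin S$ by (\ref{eqn.key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The ratio $(1-2\beta_{m+1})/(1-2\beta_m)=(2m+1)/(2m+2)$ lies between $\sqrt{m/(m+1)}$ and $1$. Thus $\beta_m$ increases from $\beta_0=0$ and $\beta_1=1/4$, and $\beta_m \leq 1/2-1/(4\sqrt{m})$ for $m \geq 1$. In particular $\beta_{\lfloor n/2\rfloor}\leq 1/2-1/\sqrt{8n}$.

Take a maximal linearly independent subset $B$ of $S$ and extend it to a basis of $G$. The vectors of even weight in this basis form a hyperplane $H$. An element of $H \cap S$ would lie in the span of $B$, so it would be a sum of $2m \leq n$ distinct elements of $B$. Lemma \ref{lem.even} forbids this, since $\alpha>\beta_{\lfloor n/2\rfloor}\geq\beta_m$. Hence $H \subset A+A$.
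\end{proof}

\section{Proof of Proposition \ref{prop.sharp}}

The set below is taken from a remark in \cite{AZ}.

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
Let $m:=\lfloor n/2\rfloor$, let $w(x)$ count the ones among the first $2m$ coordinates of $x$, and put
\begin{equation*}
A:=\{x: w(x)<m,\ w(x) \textrm{ even}\}\cup\{x: w(x)>m,\ w(x) \textrm{ odd}\}.
\end{equation*}
The reflection $w \mapsto 2m-w$ preserves parity, so $A$ has density $\beta_m$. No two values of $w$ on $A$ differ by $1$, so the standard basis vectors $e_1,\dots,e_{2m}$ lie in $S$. No two add up to $2m$, so $e_1+\dots+e_{2m} \in S$. A hyperplane that misses each of $e_1,\dots,e_{2m}$ contains their sum, and hence every hyperplane meets $S$.
\end{proof}

\section{Proof of Theorem \ref{thm.all}}

The calculation here is that of Hoffman's ratio bound (see \cite{Hae}), which also underlies Sanders's iteration lemma. It applies to each $s \in S$ separately, and for this reason it need only be made once.

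\begin{proof}[Proof of Theorem \ref{thm.all}]
Choose a non-trivial character $\gamma$ with probability $\wh{1_A}(\gamma)^2/(\alpha-\alpha^2)$; these numbers sum to $1$ by Parseval's identity. For $s \in S$, equation (\ref{eqn.key}) with $f=1_A$ says that $\gamma(s)$ has mean $-\alpha/(1-\alpha)$, so $\gamma(s)=1$ with probability $p:=(1-2\alpha)/(2-2\alpha)$. Let $V$ be the common kernel of $d:=\lceil n/\log_2 p^{-1}\rceil$ independent such characters. Since $0 \notin S$,
\begin{equation*}
\E|V \cap S|=p^d|S|<p^d2^n\leq 1.
\end{equation*}
Thus some choice of $V$ lies in $A+A$, and its co-dimension is at most $d$.
\end{proof}

\section{Proof of Theorem \ref{thm.question}}

We improve the last argument in two places: the probability $p$ is lowered from $O(\epsilon)$ to $O(\epsilon^2)$, and the factor $2^n$ is replaced by something much smaller. For the first we borrow Sanders's idea of applying Pl\"unnecke's inequality to $A+S$, with a constant close to $1$.

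\begin{theorem}[{Pl\"unnecke; see \cite[Corollary 6.28]{TV}}]\label{thm.plunnecke}
Let $A,B \subset G$ be non-empty with $|A+B|\leq K|A|$, and let $k \geq 1$ be an integer. Then some non-empty $X \subset A$ satisfies $|X+kB|\leq K^k|X|$, where $kB$ is the $k$-fold sumset of $B$.
\end{theorem}

\begin{lemma}\label{lem.measure}
Let $\epsilon>0$ and $\alpha>1/2-\epsilon$, and let $L$ be a positive integer with $30\epsilon L\leq 1$. Then there is a probability measure $\mu$ on $\wh{G}$ with $\mu\{\gamma:\gamma(s)=1\}\leq L^{-2}$ for all $s \in S$.
\end{lemma}
\begin{proof}
We may assume $S \neq \emptyset$. Since $A+S$ is disjoint from $A$ we have $|A+S|\leq \frac{1+2\epsilon}{1-2\epsilon}|A|\leq e^{6\epsilon}|A|$. By Theorem \ref{thm.plunnecke} there is a non-empty $X \subset A$ for which the sets $X_0:=X$ and $X_j:=X+jS$ satisfy
\begin{equation*}
|X_{2L-1}|\leq e^{12\epsilon L}|X|\leq \tfrac32|X|.
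\end{equation*}
For every $s \in S$ there is a chain
\begin{equation}\label{eqn.chain}
X_0 \subset X_1+s \subset X_2 \subset X_3+s\subset \dots \subset X_{2L-1}+s,
\end{equation}
so the even-numbered sets are nested, as are the odd-numbered ones. Put
\begin{equation*}
f:=\sum_{i=0}^{L-1}(1_{X_{2i}}-1_{X_{2i+1}}).
\end{equation*}
The set $X_{2L-1}$ contains $X_1$, which is disjoint from $X$ and has at least $|X|$ elements. Hence $X_{2L-1}$ covers at most half of $X$. On the rest of $X$ we have $f=L$, so $\sum_x f(x)^2\geq L^2|X|/2$.

Now fix $s \in S$. By (\ref{eqn.chain}) the function $g:=\sum_{i=0}^{L-1}(1_{X_{2i+1}+s}-1_{X_{2i}})$ is the indicator of a set of size at most $|X_{2L-1}|-|X|\leq |X|/2$. Since $f(x)+f(x+s)=-g(x)-g(x+s)$, it follows that $\sum_x(f(x)+f(x+s))^2\leq 2|X|$. Take $\mu$ proportional to $\wh{f}^{\,2}$. By Parseval's identity,
\begin{equation*}
\mu\{\gamma:\gamma(s)=1\}=\frac{\sum_x(f(x)+f(x+s))^2}{4\sum_x f(x)^2}\leq \frac{1}{L^2}.\qedhere
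\end{equation*}
\end{proof}

For the second improvement we pass to a quotient in which $S$ has few elements. The count is Karger's contraction argument (see \cite{KS}), as adapted to linear codes by Khanna, Putterman and Sudan \cite{KPS}.

\begin{lemma}\label{lem.count}
Let $p \in (0,1/16]$, and let $\mu$ be a probability measure on $\wh{G}$ with $\mu\{\gamma:\gamma(s)=1\}\leq p$ for all $s \in S$. Then some subspace of co-dimension at most $2\lceil 2pn\rceil$ is disjoint from $S$.
\end{lemma}
\begin{proof}
Put $t:=\lceil 2pn\rceil$, so that $1 \leq t \leq n$. Choose a subspace $W \leq \wh{G}$ maximizing $\mu(W)-(\dim W)/(2n)$. Comparison with $\wh{G}$ gives $\mu(W)\geq 1/2$. Comparison with a subspace $W'$ of co-dimension $j$ in $W$ gives $\mu(W\setminus W')\geq j/(2n)$. Regard $W$ as the dual of $G/W^\perp$, and let $T$ be the image of $S$ in this quotient.

Let $U \subset G/W^\perp$ be an affine subspace of dimension $j>t$. The characters in $W$ that are constant on $U$ form a subspace $W'$ of co-dimension $j$. If $\gamma$ is drawn from $\mu$ conditioned on $W \setminus W'$, then each $s \in T$ has $\gamma(s)=1$ with probability at most $2pn/j\leq t/j$. So for some such $\gamma$ the affine subspace $\{x \in U:\gamma(x)=-1\}$, of dimension $j-1$, contains at least $(1-t/j)|U \cap T|$ points of $T$. Starting from $G/W^\perp$ and descending until the dimension is at most $t$, we obtain
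\begin{equation*}
|T|\leq 2^t\prod_{j=t+1}^{n}\Big(1-\frac tj\Big)^{-1}=2^t\binom nt\leq \Big(\frac{2en}{t}\Big)^t\leq \Big(\frac ep\Big)^t.
\end{equation*}

Draw $2t$ characters independently from $\mu$ conditioned on $W$. The expected number of points of $T$ at which they all equal $1$ is at most $(2p)^{2t}|T|\leq(4ep)^t<1$. For some outcome, therefore, their common kernel in $G$ misses $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.question}]
If $\epsilon>1/120$ then the subspace $\{0\}$ suffices. Otherwise $L:=\lfloor 1/(30\epsilon)\rfloor$ is at least $4$ and at least $1/(60\epsilon)$. Lemmas \ref{lem.measure} and \ref{lem.count}, with $p=L^{-2}$, give a subspace of $A+A$ of co-dimension at most $2+4n/L^2\leq 2+(120\epsilon)^2n$.
\end{proof}

\section{Concluding remarks}\label{sec.remarks}

The set $A$ is independent in the Cayley graph on $G$ with connection set $S$, and Theorem \ref{thm.main} says that this graph is bipartite. Beaudou, Naserasr and Tardif \cite{BNT} showed that every non-bipartite Cayley graph on $G$ contains a projective cube, that is, a copy of the graph on $\F_2^{2m}$ generated by $e_1,\dots,e_{2m}$ and their sum $\mathbf{1}$. Lemma \ref{lem.even} says that independent sets in this graph have density at most $\beta_m$.

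That bound is not itself new. After the change of basis $e_i \mapsto \mathbf{1}+e_i$ it is Kleitman's theorem \cite{Kle} for sets of diameter at most $2m-2$ in $\{0,1\}^{2m}$. One could therefore also deduce Theorem \ref{thm.main} from \cite{BNT} and \cite{Kle}. We have not seen this deduction recorded, and it would leave the work inside Kleitman's theorem. The argument of \S\ref{sec.main} needs neither the compressions of the classical proof of that theorem nor the weighted matrices and generating functions of \cite{HKP}.

For $\epsilon>4/\sqrt{n}$, niveau sets show that co-dimension $\Omega(\epsilon\sqrt{n})$ can be necessary \cite[Theorem 1.3]{San}. The bound in Theorem \ref{thm.question} is, up to a constant, the square of this. We do not settle the suggestion, discussed in \cite{Gre,San}, that these examples are close to extremal.

\begin{question}
For $\epsilon \in (0,1/4]$, does $\alpha>1/2-\epsilon$ force a subspace of co-dimension $O(1+\epsilon\sqrt{n})$ inside $A+A$?
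\end{question}

\end{document}
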